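\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{define}{Definition}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rh}{R^{\mathrm h}}
\newcommand{\Rv}{R^{\mathrm v}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Onsager's conjecture for the hydrostatic Euler equations]{Onsager's conjecture for the two-dimensional hydrostatic Euler equations: one half is the sharp vertical H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutros, Markfelder, and Titi proved that weak solutions of the hydrostatic Euler equations conserve energy when the horizontal velocity is H\"older continuous with exponent above one half. We determine in which sense this exponent is optimal. In two dimensions it is the exact threshold for regularity in the vertical variable. Above one half, vertical regularity alone forces a solution with bounded vertical velocity to conserve energy. Below one half, there are continuous solutions with any smooth positive energy profile, and strictly dissipative solutions are not unique. As an isotropic exponent, one half is not optimal: in two and three dimensions it can be lowered to $\frac{3-\sqrt5}{2}$. The construction treats the vertical Reynolds stress as a force without temporal regularity, and convects the phases by the sum of the velocity and the response to that force.
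\end{abstract}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{2020 MSC: 35Q35; 35Q86; 35D30; 35A02}}

\section{Introduction}

\subsection{Motivation from physics and mathematics}
Large-scale flows in the ocean and the atmosphere are much wider than they are deep. Their standard models therefore replace the vertical momentum equation by the hydrostatic balance. For an ideal homogeneous fluid this gives the hydrostatic Euler equations, also called the inviscid primitive equations. Let $\T\triangleq\R/2\pi\Z$ and $n\in\{1,2\}$, and let $x\in\T^n$ and $z\in\T$ be the horizontal and vertical variables. The horizontal velocity $u\in\R^n$, the vertical velocity $w\in\R$, and the pressure $p$ satisfy
\begin{equation}\label{HE}
\partial_tu+\mathrm{div}_x(u\otimes u)+\partial_z(wu)+\nabla_xp=0,\qquad \partial_zp=0,\qquad \mathrm{div}_xu+\partial_zw=0 .
\end{equation}
We call $n=1$ the two-dimensional (2D) case and $n=2$ the three-dimensional (3D) case. A flow in a channel, with $w=0$ on the walls, becomes a periodic flow when $u$ is reflected evenly and $w$ oddly.

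Smooth solutions conserve $\|u(t)\|_{L^2}$. Onsager \cite{O49} predicted that, for the Euler equations, energy conservation can fail below the H\"older exponent $\frac13$ and cannot fail above it. The corresponding question for \eqref{HE} is of a different nature. The vertical velocity has no evolution equation, does not contribute to the energy, and is one horizontal derivative rougher than $u$. One should therefore expect a different exponent, and different roles for $x$ and $z$.

\subsection{Previous works}
\begin{define}
A pair $(u,w)$ with $|u|^2,|w|,|wu|\in L^1((0,T)\times\T^{n+1})$ is a weak solution if \eqref{HE} holds in the sense of distributions for some distribution $p$. It conserves energy if $\|u(t)\|_{L^2}$ equals a constant for almost every $t$. On unbounded time intervals, integrability is understood locally in time.
\end{define}

For the Euler equations, conservation above $\frac13$ is due to Eyink \cite{E94} and to Constantin, E, and Titi \cite{CET94}. The convex integration schemes of De Lellis and Sz\'ekelyhidi \cite{DS13} and of \cite{BDIS15} led to Isett's proof \cite{I18} of the converse in 3D. Dissipative solutions were obtained in \cite{BDSV19}, and the 2D case was settled by Giri and Radu \cite{GR24}.

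Onsager's question for \eqref{HE} was raised by Boutros, Markfelder, and Titi \cite{BMT23}. They proved that weak solutions with square-integrable $w$ conserve energy if $u$ has spatial H\"older exponent above $\frac12$, and gave further criteria for more general notions of solution. Whether $\frac12$ is optimal was left open. On the flexible side, Chiodaroli and Mich\'alek \cite{CM17} constructed bounded weak solutions in 3D. Non-conservative generalised weak solutions in 2D and 3D were constructed in \cite{BMT24}; see also the $L^r$ framework of \cite{BMT26}. The solutions of \cite{GR24} can be viewed as $z$-independent solutions of \eqref{HE} with $n=2$. They have $w=0$, so they say nothing about the exponent $\frac12$, and they have no counterpart when $n=1$.

The known routes to a sharp exponent solve either the equation itself \cite{I18} or its linearization \cite{GR24} on short time intervals. Neither is available here. Although \eqref{HE} is locally well-posed for convex profiles in 2D \cite{B99,MW12}, it is ill-posed in Sobolev spaces in general \cite{R09,HN16}. For $n=1$ and $p=0$, it is formally an active scalar equation with the even symbol $(1,-\xi_x/\xi_z)$. Active scalars with non-odd symbols were treated by Isett and Vicol \cite{IV15} with exponent $\frac19$, and even symbols by Zhao \cite{Z24} with exponent $\frac13$. Those schemes are isotropic, whereas our symbol is singular at $\xi_z=0$ and our waves approach that singular direction.

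Our choice of phases follows a device of Yamazaki \cite{Y21} for the stochastic fractional Navier--Stokes equations. There the noise rules out any estimate on a convective derivative of the Reynolds stress. The linear response to the noise is split off from the velocity, and the phases are convected by the sum of the two fields. There is no noise in \eqref{HE}, but the vertical Reynolds stress plays a similar role.

\section{Statement of main results}
For $M\ge1$, let $\mathcal E_M$ be the set of smooth functions $e:\R\to[M^{-1},M]$ with $|e'|\le M$.

\begin{theorem}\label{T1}
Suppose that $n=1$, $\beta\in(0,\frac12)$, and $M\ge1$. For every $e\in\mathcal E_M$ there is a bounded continuous weak solution $(u,w)$ of \eqref{HE} on $\R\times\T\times[-\pi,\pi]$, with $p=0$, that vanishes for $|z|\ge\frac12$ and satisfies
\begin{gather}
|u(t,x,z)-u(t,x',z')|\le C\big(|z-z'|^{\beta}+|x-x'|^{\frac{\beta}{1+\beta}}\big),\label{reg}\\
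\int u(t,x,z)^2\,dz=e(t)\quad\text{for all }(t,x).\label{energy}
\end{gather}
The solutions can be chosen so that two profiles in $\mathcal E_M$ that agree on $(-\infty,1]$ give solutions that agree for $t\le0$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $n=1$ and $\beta\in(0,\frac12)$. There are uncountably many bounded continuous weak solutions of \eqref{HE} on $[0,\infty)$ that have the same initial datum, satisfy \eqref{reg}, and have strictly decreasing energy.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that $n=1$ and that $(u,w)\in L^3((0,T)\times\T^2)$ is a weak solution of \eqref{HE} with
\begin{equation}\label{vert}
\|u(t,x,z+h)-u(t,x,z)\|_{L^3_{t,x,z}}\le C|h|^\beta\quad\text{for some }\beta>\tfrac12 .
\end{equation}
Then it conserves energy. The same holds for $n=2$ if, in addition, $\|u(t,x+h,z)-u(t,x,z)\|_{L^3_{t,x,z}}\le C|h|^\alpha$ for some $\alpha>\frac13$.
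\end{theorem}

\begin{theorem}\label{T4}
Suppose that $n\in\{1,2\}$ and that $(u,w)$ is a weak solution of \eqref{HE} with $u\in L^\infty(0,T;C^\alpha(\T^{n+1}))$ for some $\alpha>\frac{3-\sqrt5}{2}\approx0.382$. Then it conserves energy.
\end{theorem}

\begin{remark}
By Theorems \ref{T1} and \ref{T3}, the Onsager exponent of the 2D equations in the class of bounded solutions with $u\in L^\infty_{t,x}C^\beta_z$ is exactly $\frac12$. The solutions of Theorem \ref{T1} have compact support in $z$, so they solve both the periodic problem and the channel problem. Extended trivially in a second horizontal variable, they also solve the 3D equations.

Theorem \ref{T4} shows that the isotropic exponent $\frac12$ of \cite{BMT23} is not optimal. Since $\frac{\beta}{1+\beta}\to\frac13$ as $\beta\to\frac12$, the isotropic threshold lies in $[\frac13,\frac{3-\sqrt5}2]$. We do not determine its value, and we do not treat the endpoint $\beta=\frac12$.
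\end{remark}

\begin{remark}
The exponents can be predicted as follows. A wave with horizontal amplitude $A$ and wave numbers $(k_x,k_z)$ has vertical velocity of size $Ak_x/k_z$. Constant energy flux means $A^3k_x\approx1$. If $w$ is barely bounded, then $A\approx k_z^{-1/2}\approx k_x^{-1/3}$.

The main difficulty in the construction is that the two components of the stress behave differently. A vertical stress can be stored for a short time in the stream function, so only its time integral has to be cancelled. Storing a horizontal stress would require the operator $\partial_x\partial_z^{-1}$, which is unbounded. Its vertical low frequencies must therefore be cancelled at every instant. We do this with waves that have disjoint supports and are arranged so that every time slice contains waves of each type. The supports are a rapidly oscillating version of the stripes that were introduced in \cite{BDSV19} to control the energy.
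\end{remark}

\section{Preliminaries}\label{prelim}
In Sections \ref{prelim} and \ref{flex} we take $n=1$. We write $\nabla\triangleq(\partial_x,\partial_z)$ and $\nabla^\perp\triangleq(\partial_z,-\partial_x)$, and subscripts $x,z$ denote derivatives. For a stream function $\psi$ we set
\[
v\triangleq(u,w)\triangleq\nabla^\perp\psi,\qquad D\triangleq\partial_t+v\cdot\nabla,\qquad \mathcal N(\psi)\triangleq\partial_tu+\partial_x(u^2)+\partial_z(uw).
\]

\begin{lemma}\label{Lid}
If $\psi$ and $\Psi$ are smooth and compactly supported in $z$, then
\begin{gather*}
\mathcal N(\psi+\Psi)=\mathcal N(\psi)+\partial_x\big(\Psi_z^2-2u_z\Psi\big)+\partial_z\big(D\Psi+2u_x\Psi-\Psi_x\Psi_z\big),\\
\int(u+\Psi_z)^2dz=\int u^2dz+\int\big(\Psi_z^2-2u_z\Psi\big)dz .
\end{gather*}
\end{lemma}
\begin{proof}
The difference $\mathcal N(\psi+\Psi)-\mathcal N(\psi)$ equals $\partial_t\Psi_z+\partial_x(2u\Psi_z+\Psi_z^2)+\partial_z(w\Psi_z-u\Psi_x-\Psi_x\Psi_z)$. Both identities follow from $2u\Psi_z=\partial_z(2u\Psi)-2u_z\Psi$.
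\end{proof}

We propagate all spatial derivatives in a Gevrey class, which makes mollification unnecessary. For $L_1,L_2>0$ define
\[
\|f\|_{L_1,L_2}\triangleq\sup_{i,j\ge0}\frac{\|\partial_x^i\partial_z^jf\|_{L^\infty_{t,x,z}}}{L_1^iL_2^j\,(i+j)!^2},\qquad \|f\|_L\triangleq\|f\|_{L,L}.
\]
The supremum in time is over the interval on which $f$ is considered. For vectors and matrices we take the maximum over the entries. The Gevrey class of order two contains cutoff functions and is stable under composition with analytic maps \cite[Section 1.4]{R93}. The next lemma is standard, and we prove it in the Appendix.

\begin{lemma}\label{LG}
\begin{enumerate}
\item $\|fg\|_{L_1,L_2}\le3\|f\|_{L_1,L_2}\|g\|_{L_1,L_2}$. Moreover $\|f_x\|_{4L_1,4L_2}\le L_1\|f\|_{L_1,L_2}$ and $\|f_z\|_{4L_1,4L_2}\le L_2\|f\|_{L_1,L_2}$.
\item If $\|f\|_L\le\frac16$ and $|r|\le2$, then $\|(1+f)^r-1\|_L\le C\|f\|_L$.
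\item Let $\Phi$ be real, $\|\Phi_x\|_{LS,L}\le BS$, $\|\Phi_z\|_{LS,L}\le B$, and $L\ge3BN>0$. Then $\|e^{\mathrm iN\Phi}\|_{LS,L}\le1$.
\item Let $I\ni t_0$ be an interval with $|I|\le1$, and let $\|\nabla v\|_L+\|\mathcal A\|_L\le B$ on $I$. If $f$ is smooth with bounded spatial derivatives and $Df=\mathcal Af+g$ on $I$, then
\[
\|f\|_{CL}\le C\big(\|f(t_0)\|_L+|I|\,\|g\|_L\big),\qquad C=C(B).
\]
\end{enumerate}
\end{lemma}

\section{Proofs of Theorems \ref{T1}--\ref{T2}}\label{flex}

\subsection{Proof of Theorem \ref{T2} assuming Theorem \ref{T1}}
Fix a smooth non-decreasing function $g$ with $g=0$ on $(-\infty,1]$, $0<g\le\frac12$ on $(1,\infty)$, and $g'\le1$. For $s\in[0,1]$, the profiles $e_s(t)\triangleq2-\tanh t-sg(t)$ are strictly decreasing, belong to $\mathcal E_3$, and agree on $(-\infty,1]$. The solutions given by Theorem \ref{T1} coincide at $t=0$. By \eqref{energy} they have different energies at $t=2$. \qed

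\subsection{Proof of Theorem \ref{T1} assuming Proposition \ref{P}}
Increasing $\beta$ only strengthens the theorem, so we assume $\beta\in[\frac13,\frac12)$. For a large number $a$ and $q\ge0$ we set
\begin{equation}\label{par}
b\triangleq1+\frac{1-2\beta}{30},\quad\lambda_q\triangleq a^{b^q},\quad\mu_q\triangleq\frac{\lambda_{q+1}}{\lambda_q},\quad S_q\triangleq\mu_q^\beta,\quad\ep_q\triangleq\mu_q^{-(b-1)} .
\end{equation}
Let $d_0\triangleq\frac14$ and $d_{q+1}\triangleq d_q+\lambda_q^{-1}$. We take $a$ so large that $\sum_q\lambda_q^{-1}\le\frac14$. We construct smooth functions $\psi_q,\Rh_q,\Rv_q$ on $\R\times\T\times\R$ such that
\begin{equation}\label{ER}
\mathcal N(\psi_q)=\partial_x\Rh_q+\partial_z\Rv_q,\qquad \psi_q=\Rh_q=\Rv_q=0\ \text{ for }|z|\ge d_q .
\end{equation}
The differential equation is invariant under the change of variables
\begin{equation}\label{scale}
(t,x,z,\psi,\Rh,\Rv)\mapsto(\lambda t,\lambda^{1+\beta}x,\lambda z,\lambda^{1+\beta}\psi,\lambda^{2\beta}\Rh,\lambda^\beta\Rv),
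\end{equation}
which multiplies $u$ by $\lambda^\beta$ and leaves $w$ unchanged. For $\lambda=\lambda_q$ we call the new variables the \emph{variables of level $q$}. In these variables, with $D_q\triangleq\partial_t+v_q\cdot\nabla$, the inductive bounds are
\begin{equation}\label{ind}
\|\nabla v_q\|_1\le1,\qquad\|\Rh_q\|_1+\|D_q\Rh_q\|_1\le\ep_q^4S_q^{-2},\qquad\|\Rv_q\|_1\le\ep_q^4S_q^{-1}.
\end{equation}
No bound is assumed on any time derivative of $\Rv_q$.

\begin{proposition}\label{P}
There are constants $C_0,a_0$, depending only on $\beta$ and $M$, such that the following holds for $a\ge a_0$ and $e\in\mathcal E_M$. Suppose that $(\psi_q,\Rh_q,\Rv_q)$ satisfies \eqref{ER}, \eqref{ind}, and $|w_q|\le1$. Then there is a triple $(\psi_{q+1},\Rh_{q+1},\Rv_{q+1})$ that satisfies \eqref{ER} and \eqref{ind} at level $q+1$, with the following properties.
\begin{enumerate}
\item In the variables of level $q+1$, $\|v_{q+1}-v_q\|_1\le C_0\ep_q$.
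\item In the original variables,
\[
\int(u_{q+1}^2-\Rh_{q+1})\,dz=\int(u_q^2-\Rh_q)\,dz+c_q\,e(t),
\]
where $c_q\in(0,\ep_q^2]$ depends only on $\beta$, $a$, and $q$.
\item The new triple at time $t$ depends only on $e$ and the old triple on $[t-\lambda_q^{-1},t+\lambda_q^{-1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1} assuming Proposition \ref{P}]
Fix $a\ge a_0$ so large that $C_0\sum_q\ep_q\le1$ and $\sum_q\ep_q^2\le1$. Set $c\triangleq(\sum_qc_q)^{-1/2}\ge1$. We apply the proposition with the profile $e(\cdot/c)\in\mathcal E_M$, starting from the zero triple. By (1), the condition $|w_q|\le1$ holds at every step.

In the original variables, (1) gives $|w_{q+1}-w_q|\le C_0\ep_q$, and $f_q\triangleq u_{q+1}-u_q$ satisfies
\[
|f_q|\le C_0\ep_q\lambda_{q+1}^{-\beta},\qquad|\partial_zf_q|\le C_0\ep_q\lambda_{q+1}^{1-\beta},\qquad|\partial_xf_q|\le C_0\ep_q\lambda_{q+1}.
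\]
By interpolation, $f_q$ satisfies \eqref{reg} with a constant $C\ep_q$. Hence $v_q$ converges uniformly to a bounded continuous divergence-free field $(u,w)$ that satisfies \eqref{reg} and vanishes for $|z|\ge\frac12$. The stresses tend to zero uniformly, so $(u,w)$ solves \eqref{HE} with $p=0$. By (2), $\int u^2dz=c^{-2}e(t/c)$. The field $c\,(u,w)(ct,x,z)$ is again a solution, and it satisfies \eqref{energy}.

If two profiles agree on $(-\infty,1]$, then by (3) the corresponding limits agree for $t\le c-\frac14$ before this last rescaling. This proves the final assertion.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

\subsubsection{Parameters and notation}
We work in the variables of level $q$, drop the index $q$, and mark the new objects by $+$. The old triple vanishes for $|z|\ge d$, where now $d\triangleq\lambda_qd_q$. The bounds defining $\mathcal E_M$ remain valid for $e$. Set
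\begin{equation}\label{par2}
A\triangleq\frac\ep S,\qquad\tau\triangleq\frac{\ep^{16}}S,\qquad K\triangleq\ep^{-8},\qquad J\triangleq\Big\lceil\frac1{b-1}\Big\rceil .
\end{equation}
Choose $N\in[\ep\mu,2\ep\mu]$ with $NS\lambda_q^{1+\beta}\in\Z$. Here $A$ and $N$ are the amplitude and vertical frequency of the new waves, $S$ is their slope, and $\tau$ is their lifespan. By \eqref{par} and $\beta\ge\frac13$, we have $\mu=S^2\ep^{-30}$ and $S\ge\ep^{-30}$. It follows that
\begin{equation}\label{num}
\begin{gathered}
AK\le1,\qquad\tau K\le1,\qquad K\le N,\qquad\tau^{-1}\le N,\\
\frac A{\tau N}\le\ep^{12}A^2,\qquad\frac{AK}{N^2}\le\ep^6A^4,\qquad K^{-J}\le\ep^6A^2 .
\end{gathered}
\end{equation}

All constants $C$ below depend only on $\beta$, $M$, and some fixed cutoff functions. Taking $a_0$ large makes $\ep$ small compared with them. For $L\in\{1,K\}$ we write
\begin{align*}
f&=O_L(B)&&\text{if }\|f\|_{CL}\le CB,\\
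f&=O^1_L(B)&&\text{if }f=O_L(B)\text{ and }\tau Df=O_L(B),\\
f&=O_*(B)&&\text{if }\|f\|_{CNS,\,CN}\le CB .
\end{align*}
Each of $O_1(B)$, $O_K(B)$, $O_*(B)$ implies the next. By Lemma \ref{LG}, sizes multiply under products. A spatial derivative costs a factor $L$ in $O_L$. The same is true in $O_L^1$, because $[\partial_k,D]=\partial_kv\cdot\nabla$ and $\nabla v=O_1(1)$. In $O_*$, the derivatives $\partial_x$ and $\partial_z$ cost $NS$ and $N$. If $f=O_L^1(B)$ with $B\le\ep$, then $(1+f)^{-1}$ and $(1+f)^{1/2}$ equal $1+O^1_L(B)$.

The hypotheses give
\begin{equation}\label{data}
w=O_1(1),\qquad\Rh=O_1^1(\ep^2A^2),\qquad\Rv=O_1(\ep^2A^2S),\qquad u_z=O_1^1(1).
\end{equation}
For the last bound, differentiate \eqref{ER} to get $Du_z=\partial_z(\partial_x\Rh+\partial_z\Rv)-v_z\cdot\nabla u=O_1(1)$.

\subsubsection{Perturbation}
\emph{Cutoffs.} Let $\zeta(z)\triangleq\zeta_*(|z|-d)$, where $0\le\zeta_*\le1$ is a fixed Gevrey function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $D\zeta=w\zeta'=0$, so $\zeta=O_1^1(1)$.

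Fix a Gevrey function $\chi\in C_c^\infty((0,1))$ with $\int\chi^2=1$, and let $X(s)\triangleq\int_{-\infty}^s\chi^2$. For $j\in\Z$ and $y\in\T$ define
\[
\chi_j\triangleq\chi(t/\tau-j+2\sin y),\qquad X_j\triangleq X(t/\tau-j+2\sin y).
\]
We denote the mean in $y$ by $\langle\cdot\rangle$. Outside these brackets, $y$ is always evaluated at $y=Kz$. The functions $\chi_j$ have pairwise disjoint supports. An interval of length four always contains one of the intervals $[3i,3i+1]$. Hence the $3\tau$-periodic function
\[
m(t)\triangleq\sum_{i\in\Z}\langle\chi_{3i}^2\rangle
\]
is bounded below by a universal positive constant, and $m^{\pm1/2}=O_1^1(1)$.

For a fixed Gevrey function $g(s,y)$ with uniform bounds, we have
\begin{equation}\label{Dg}
\tau D\big[g(t/\tau-j,Kz)\big]=\partial_sg+\tau Kw\,\partial_yg .
\end{equation}
By \eqref{num} and \eqref{data}, such functions are $O_K^1(1)$. This applies in particular to $\chi_j$ and $X_j$.

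Let $I_i\triangleq[(3i-5)\tau,(3i+5)\tau]$. We associate the indices $j=3i,\,3i+1,\,3i+2$ with $I_i$, and give them the signs $s_j\triangleq0,\,1,\,-1$, respectively. For these $j$, the function $\chi_j$ is supported in the interior of $I_i$. Moreover, $X_j=0$ near the left endpoint of $I_i$ and $X_j=1$ near the right endpoint. Finally, fix a smooth partition of unity $\omega_i(t)\triangleq\omega(t/\tau-3i)$ with $\omega\in C_c^\infty((-3,3))$.

\smallskip
\emph{The response to the vertical stress.} On $I_i$, let $Y_i$ solve $DY_i=\omega_i\Rv$ with $Y_i=0$ at the left endpoint. Let $\bar Y_i$ solve $D\bar Y_i=0$ with $\bar Y_i=Y_i$ at the right endpoint. Both functions vanish for $|z|\ge d$, and by Lemma \ref{LG}(4) both are $O_1^1(\tau\ep^2A^2S)$. For $s_j\neq0$ we prescribe the vertical flux of the $j$-th wave to be $F_j\triangleq\zeta^2\tilde F_j$, where
\begin{equation}\label{F}
\tilde F_{3i+1}\triangleq\ep A^2S-\tau^{-1}\bar Y_i,\qquad\tilde F_{3i+2}\triangleq-\ep A^2S .
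\end{equation}
Then $\tilde F_j=s_j\ep A^2S\,(1+O_1^1(\ep))$, $DF_j=0$, and $\tau(F_{3i+1}+F_{3i+2})=-\bar Y_i$. The function
\[
\eta_i\triangleq-Y_i-\tau F_{3i+1}X_{3i+1}-\tau F_{3i+2}X_{3i+2}
\]
therefore vanishes near both endpoints of $I_i$, for every value of $y$. We extend it by zero and set $\eta\triangleq\sum_i\eta_i$. Since $\tau S=\ep^{16}$,
\begin{equation}\label{eta}
\eta=O_K^1(\ep^{17}A^2),\qquad\nabla\eta=O_K^1(\ep^9A^2),\qquad\nabla^2\eta=O_K^1(\ep A^2),
\end{equation}
and $\langle\eta\rangle=O_1^1(\ep^{17}A^2)$. By \eqref{Dg},
\begin{equation}\label{Deta}
\Rv+D\eta+\sum_{s_j\ne0}F_j\chi_j^2=-2\tau Kw\cos(Kz)\sum_{s_j\ne0}F_j\chi_j^2=O_K(\ep^9A^2).
\end{equation}

We write $\bar v=(\bar u,\bar w)\triangleq v+\nabla^\perp\eta$ and $\bar D\triangleq\partial_t+\bar v\cdot\nabla$. By \eqref{data} and \eqref{eta}, $\nabla\bar v=O_K(1)$ and $\bar u_z=O_K^1(1)$. Also by \eqref{eta}, the class $O_K^1$ is unchanged if $D$ is replaced by $\bar D$.

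\smallskip
\emph{Phases.} For $j$ associated with $I_i$, define $\Phi_j$ and $\Phi_j^0$ on $I_i$ by
\begin{equation}\label{phase}
\big(\partial_t+(v+\nabla^\perp\eta)\cdot\nabla\big)\Phi_j=0,\qquad D\Phi_j^0=0,\qquad\Phi_j=\Phi_j^0=z-s_jSx\ \text{ at }t=3i\tau .
\end{equation}
The choice of $N$ makes $e^{\mathrm iN\Phi_j}$ periodic in $x$.

\begin{remark}
The first equation in \eqref{phase} is the device of \cite{Y21}, with $\nabla^\perp\eta$ in place of the mollified Ornstein--Uhlenbeck process. The corrector $\eta$ absorbs $\Rv$, about whose time dependence nothing is known, and convecting the phases by the sum removes the term in which $\nabla^\perp\eta\cdot\nabla$ falls on the oscillation. Temporal correctors also appear in \cite{CL22}, and in \cite{GR24} the Newton corrector is likewise included in the flow. Unlike there, $\eta$ is obtained from transport equations only, so the ill-posed linearization of \eqref{HE} is never solved.
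\end{remark}

Let $k_j\triangleq(-s_jS,1)$. Apply Lemma \ref{LG}(4) to the differentiated equations \eqref{phase}, with the unknowns $\nabla\Phi_j-k_j$ and $\nabla\Phi_j^0-k_j$. This gives
\begin{equation}\label{gradphase}
\nabla\Phi_j=k_j+O_K^1(\tau|k_j|),\qquad\nabla\Phi_j^0=k_j+O_1^1(\tau|k_j|),
\end{equation}
where $\tau|k_j|\le2\ep^{16}$. By Lemma \ref{LG}(3), every fixed trigonometric polynomial of $N\Phi_j$ is $O_*(1)$. Next,
\[
\bar D(\Phi_j-\Phi_j^0)=-\nabla^\perp\eta\cdot\nabla\Phi_j^0=O_K(\ep^9A^2S).
\]
Hence $\Phi_j-\Phi_j^0=O_K(\ep^{25}A^2)$ and $\nabla(\Phi_j-\Phi_j^0)=O_K(\ep^{17}A^2)$. The slopes $\sigma_j\triangleq-\partial_x\Phi_j/\partial_z\Phi_j$ and $\sigma_j^0\triangleq-\partial_x\Phi_j^0/\partial_z\Phi_j^0$ therefore satisfy
\begin{equation}\label{slope}
\begin{aligned}
&\sigma_j^0=s_jS\big(1+O_1^1(\ep^{16})\big),\quad\sigma_j-\sigma_j^0=O_K(\ep^{17}A^2S)&&\text{if }s_j\ne0,\\
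&\sigma_j=O_K(\tau)&&\text{if }s_j=0 .
\end{aligned}
\end{equation}

\smallskip
\emph{Amplitudes.} For $s_j\ne0$ we set
\[
\rho_j\triangleq\zeta\,(\tilde F_j/\sigma_j^0)^{1/2}.
\]
By \eqref{F} and \eqref{slope}, $\tilde F_j/\sigma_j^0=\ep A^2(1+O_1^1(\ep))$. Thus $\rho_j=O_1^1(\ep^{1/2}A)$ and $\rho_j^2\sigma_j^0=F_j$.

The waves with $s_j=0$ are used to balance the horizontal flux. Define
\[
h\triangleq\Rh-2u_z\langle\eta\rangle+\sum_{s_j\ne0}\frac{\tilde F_j}{\sigma_j^0}\langle\chi_j^2\rangle=O_1^1(\ep A^2),
\]
and for $s_j=0$ set
\[
\rho_j\triangleq\zeta\Big(\frac{A^2e-h}m\Big)^{1/2}=O_1^1(A).
\]
The square root is well defined because $e\ge M^{-1}$. Since $\zeta=1$ on the supports of $\Rh$ and $u_z$, these choices give
\begin{equation}\label{mean}
\langle H_1\rangle=A^2e\,\zeta^2,\qquad\text{where }H_1\triangleq\Rh-2u_z\eta+\sum_j\chi_j^2\rho_j^2 .
\end{equation}

\smallskip
\emph{The new stream function.} We define
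\begin{equation}\label{W}
a_j\triangleq\frac{\chi_j\rho_j}{\partial_z\Phi_j}=O_K^1(A),\qquad W\triangleq\frac{\sqrt2}N\sum_ja_j\sin(N\Phi_j),\qquad\psi_+\triangleq\psi+\eta+W .
\end{equation}
The terms of $W$ have disjoint supports, and $W=O_*(A/N)$. Together with \eqref{eta}, this yields
\begin{equation}\label{incr}
u_+-u=O_*(A),\qquad w_+-w=O_*(AS).
\end{equation}

\subsubsection{Reynolds stress}
Apply Lemma \ref{Lid} first to $(\psi,\eta)$ and then to $(\psi+\eta,W)$. We obtain $\mathcal N(\psi_+)=\partial_xH+\partial_zV$, where
\begin{align}
H&\triangleq\Rh+\eta_z^2-2u_z\eta+W_z^2-2\bar u_zW,\label{H}\\
V&\triangleq\Rv+D\eta+2u_x\eta-\eta_x\eta_z+\bar DW+2\bar u_xW-W_xW_z .\label{V}
\end{align}
We will find a decomposition
\begin{equation}\label{dec}
H=A^2e\,\zeta^2+\partial_zG+\Rh_+,\qquad\text{and then set}\qquad\Rv_+\triangleq V+\partial_xG .
\end{equation}
Since $A^2e\zeta^2$ does not depend on $x$, this gives $\mathcal N(\psi_+)=\partial_x\Rh_++\partial_z\Rv_+$.

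\smallskip
\emph{Oscillations at frequency $K$.} By \eqref{mean} and the definition of $\eta$, the function $H_1-A^2e\zeta^2$ is a sum of terms $f(t,x,z)\,g(t/\tau-j,Kz)$, boundedly many at each time. In each term $f=O_1^1(A^2)$, and $g(s,y)$ is either $\chi^2(s+2\sin y)$ or $X(s+2\sin y)$, minus its mean in $y$. Let $g_k$ be the $k$-th antiderivative of $g$ in $y$ with zero mean. Then
\[
fg=\partial_z\Big(\sum_{k=1}^J(-1)^{k-1}K^{-k}(\partial_z^{k-1}f)\,g_k\Big)+(-1)^JK^{-J}(\partial_z^Jf)\,g_J .
\]
The derivative $\partial_x$ does not act on $g_k$. Summing over the terms and using \eqref{num}, we get
\begin{equation}\label{layer}
H_1=A^2e\,\zeta^2+\partial_zG^0+r^0,\qquad\partial_xG^0=O_K(\ep^8A^2),\qquad r^0=O_K^1(\ep^6A^4).
\end{equation}

\smallskip
\emph{Oscillations at frequency $N$.} Fix $j$ and work on the support of $\chi_j$. We write $a$, $\Phi$ for $a_j$, $\Phi_j$, and set $\theta\triangleq N\Phi$. Then
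\[
\nabla W=\sqrt2\,a\nabla\Phi\cos\theta+\sqrt2N^{-1}\nabla a\sin\theta .
\]
Since $a^2\Phi_z^2=\chi_j^2\rho_j^2$, squaring gives
\[
W_z^2-2\bar u_zW=\chi_j^2\rho_j^2+\partial_z\Big(\frac{a^2\Phi_z\sin2\theta}{2N}\Big)+f_1\sin\theta+f_2\sin2\theta+\frac{2a_z^2\sin^2\theta}{N^2},
\]
where
\[
f_1\triangleq-\frac{2\sqrt2\,\bar u_za}N,\qquad f_2\triangleq\frac{2aa_z\Phi_z-\frac12(a^2\Phi_z)_z}N .
\]
Both $f_1$ and $f_2$ are $O_K^1(A/N)$, because $AK\le1$. One more integration by parts in $z$ yields
\begin{equation}\label{wave}
W_z^2-2\bar u_zW=\chi_j^2\rho_j^2+\partial_zG_j+r_j,
\end{equation}
with
\[
G_j\triangleq\frac{a^2\Phi_z\sin2\theta}{2N}-\sum_{k=1}^2\frac{f_k\cos k\theta}{kN\Phi_z},\qquad r_j\triangleq\frac{2a_z^2\sin^2\theta}{N^2}+\sum_{k=1}^2\Big(\frac{f_k}{\Phi_z}\Big)_z\frac{\cos k\theta}{kN}.
\]
The function $r_j$ is a trigonometric polynomial in $\theta$ with coefficients $O_K^1(AK/N^2)$. By \eqref{num}, these coefficients are $O_K^1(\ep^6A^4)$.

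By \eqref{H}, \eqref{layer}, and \eqref{wave}, the decomposition \eqref{dec} holds with
\[
G\triangleq G^0+\sum_jG_j,\qquad\Rh_+\triangleq\eta_z^2+r^0+\sum_jr_j .
\]
All of these functions, as well as $\psi_+$ and $V$, vanish for $|z|\ge d+1$. This proves \eqref{ER} at level $q+1$.

\smallskip
\emph{The horizontal stress.} By \eqref{eta}, $\eta_z^2=O_K^1(\ep^{18}A^4)$. Hence $\Rh_+=O_*(\ep^6A^4)$. Since $\bar D\Phi_j=0$, the operator $\bar D$ acts only on the coefficients of $r_j$. It therefore costs $\tau^{-1}\le N$ on every term of $\Rh_+$. The new convective derivative is $D_+=\bar D+W_z\partial_x-W_x\partial_z$, and its last two terms cost $ANS\le N$ in $O_*$. Thus
\begin{equation}\label{Rhnew}
\Rh_+=O_*(\ep^6A^4),\qquad D_+\Rh_+=O_*(N\ep^6A^4).
\end{equation}

\smallskip
\emph{The vertical stress.} On the support of $\chi_j$, using \eqref{gradphase} and $AK\le1$, we have
\begin{align*}
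-W_xW_z&=-a^2\Phi_x\Phi_z(1+\cos2\theta)+O_*(AS/N),\\
\partial_xG_j&=a^2\Phi_x\Phi_z\cos2\theta+O_*(AS/N).
\end{align*}
The oscillating leading terms cancel in the sum, and $-a^2\Phi_x\Phi_z=\chi_j^2\rho_j^2\sigma_j$. By \eqref{phase},
\[
\bar DW=\sqrt2N^{-1}(\bar Da)\sin\theta=O_*\Big(\frac A{\tau N}\Big).
\]
Also $\bar u_xW=O_*(A/N)$. We insert these facts into \eqref{V} and \eqref{dec}, and use $S\le\tau^{-1}$ and $\rho_j^2\sigma_j^0=F_j$:
\begin{align*}
\Rv_+={}&\Big(\Rv+D\eta+\sum_{s_j\ne0}F_j\chi_j^2\Big)+\sum_{s_j\ne0}\chi_j^2\rho_j^2(\sigma_j-\sigma_j^0)+\sum_{s_j=0}\chi_j^2\rho_j^2\sigma_j\\
&+\big(2u_x\eta-\eta_x\eta_z\big)+\partial_xG^0+O_*\Big(\frac A{\tau N}\Big).
\end{align*}
We estimate the six terms in order.
\begin{itemize}
\item The first is $O_K(\ep^9A^2)$ by \eqref{Deta}.
\item The second is $O_K(\ep^{18}A^4S)$ by \eqref{slope}, and $A^2S\le1$.
\item The third is $O_K(\tau A^2)$ by \eqref{slope}, and $\tau\le\ep^{16}$.
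\item The fourth is $O_K(\ep^{17}A^2)$ by \eqref{eta}.
\item The fifth is $O_K(\ep^8A^2)$ by \eqref{layer}.
\item The sixth is $O_*(\ep^{12}A^2)$ by \eqref{num}.
\end{itemize}
Therefore
\begin{equation}\label{Rvnew}
\Rv_+=O_*(\ep^8A^2).
\end{equation}

\subsubsection{Verification of the inductive bounds}
The variables of level $q+1$ are obtained from those of level $q$ by \eqref{scale} with $\lambda=\mu$. The norm $\|\cdot\|_1$ in the new variables is the norm $\|\cdot\|_{\mu S,\mu}$ in the old ones. Since $CN\le2C\ep\mu\le\mu$, a function that is $O_*(B)$ has norm at most $CB$ in the new variables.

The change of variables multiplies $u$ by $S$ and leaves $w$ unchanged. As $AS=\ep$, \eqref{incr} gives (1). It also gives $\|\nabla(v_+-v)\|_1\le C\ep$ in the new variables, because $N\le\mu$. The old field has $\|\nabla v\|_1\le S/\mu$ in the new variables. Hence $\|\nabla v_+\|_1\le1$.

The stresses $\Rh_+$ and $\Rv_+$ are multiplied by $S^2$ and $S$, and $D_+$ is divided by $\mu$. In the new variables, \eqref{Rhnew} and \eqref{Rvnew} become
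\[
\|\Rh_+\|_1+\|D_+\Rh_+\|_1\le C\ep^{10}S^{-2},\qquad\|\Rv_+\|_1\le C\ep^{10}S^{-1}.
\]
We have $\ep_{q+1}=\ep^b$, $S_{q+1}=S\ep^{-\beta}$, and $4b+2\beta<6$. So these bounds imply \eqref{ind} at level $q+1$ when $a_0$ is large.

The second identity of Lemma \ref{Lid}, applied twice, gives $\int u_+^2dz=\int(u^2-\Rh)\,dz+\int H\,dz$. By \eqref{dec}, $\int H\,dz=A^2e\int\zeta^2dz+\int\Rh_+\,dz$. In the original variables this is (2), with
\[
c_q=\ep_q^2\lambda_{q+1}^{-2\beta}\int\zeta(\lambda_qz)^2dz\in(0,\ep_q^2].
\]

Finally, the construction at time $t$ uses only the intervals $I_i$ that contain $t$ and the intervals that meet those. All of them lie within distance $20\tau\le1$ of $t$ in the variables of level $q$. This proves (3) and completes the proof of Proposition \ref{P}. \qed

\section{Proofs of Theorems \ref{T3}--\ref{T4}}
Both proofs use the commutator argument of \cite{CET94}, with different scales in the two directions. Let $P$ be a standard mollification in $x$ at scale $\ell$. Let $Q$ be a standard mollification in $z$ at scale $r$, with kernel $\kappa_r$ supported in $[-r,r]$. In this section we write $\bar f\triangleq PQf$ and $\mathcal C(f,g)\triangleq\overline{f\otimes g}-\bar f\otimes\bar g$.

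Test the mollified equation with $\bar u$. The pressure drops out because $\partial_zp=0$ and $\int\mathrm{div}_x\bar u\,dz=0$. The transport of $\bar u$ by $(\bar u,\bar w)$ also drops out. We obtain
\begin{equation}\label{flux}
\frac12\frac d{dt}\|\bar u\|_{L^2}^2=\Pi\triangleq\int\mathcal C(u,u):\nabla_x\bar u+\mathcal C(w,u)\cdot\partial_z\bar u\ dx\,dz .
\end{equation}
It suffices to show that $\Pi\to0$ in $L^1(0,T)$ along some sequence $\ell,r\to0$. We use the fact that, for any averaging operator $E$ over translations,
\begin{equation}\label{cum}
E(fg)-Ef\,Eg=\tfrac12\,E_sE_{s'}\big[(f(\cdot-s)-f(\cdot-s'))(g(\cdot-s)-g(\cdot-s'))\big].
\end{equation}

\subsection{Proof of Theorem \ref{T3}}
We may assume $\beta<1$. All norms in this proof are taken in $L^3_{t,x,z}$. When $n=1$, we have $\partial_xQu=-\partial_zQw$, so \eqref{vert} implies
\[
\|u(\cdot+h,\cdot)-u\|\le2\|u-Qu\|+|h|\,\|\partial_zQw\|\le C\big(r^\beta+|h|r^{-1}\big).
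\]
The choice $r=|h|^{1/(1+\beta)}$ gives the horizontal exponent $\alpha=\frac\beta{1+\beta}>\frac13$. When $n=2$, such an exponent is assumed.

Now take $\ell=\delta^{1/\alpha}$ and $r=\delta^{1/\beta}$. The increments of $u$ that occur in \eqref{cum} have norm at most $C\delta$, and those of $w$ have norm at most $2\|w\|$. Moreover $\|\nabla_x\bar u\|\le C\delta/\ell$ and $\|\partial_z\bar u\|\le C\delta/r$. By H\"older's inequality,
\[
\|\Pi\|_{L^1(0,T)}\le C\big(\delta^{3-1/\alpha}+\delta^{2-1/\beta}\big),
\]
which tends to zero as $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{T4}}
We may assume $\alpha<\frac12$. For $f,F\in C^\alpha(\T^n)$, a Littlewood--Paley decomposition gives
\begin{equation}\label{LP}
\Big|\int F\,\nabla_xPf\,dx\Big|\le C\|F\|_{C^\alpha}\|f\|_{C^\alpha}\sum_{k\ge0}2^{k(1-2\alpha)}\min\{1,(2^k\ell)^{-1}\}\le C\ell^{2\alpha-1}\|F\|_{C^\alpha}\|f\|_{C^\alpha}.
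\end{equation}
We split
\[
\mathcal C(f,g)=Q\big[P(f\otimes g)-Pf\otimes Pg\big]+\big[Q(Pf\otimes Pg)-QPf\otimes QPg\big],
\]
and write $\Pi=\Pi_1+\Pi_2$ accordingly. We have $|\nabla_x\bar u|\le C\ell^{\alpha-1}$ and $|\partial_z\bar u|\le Cr^{\alpha-1}$. By \eqref{cum},
\[
\|\Pi_1\|_{L^1(0,T)}\le C\big(\ell^{3\alpha-1}+\ell^\alpha r^{\alpha-1}\|w\|_{L^1}\big).
\]

To estimate $\Pi_2$, let $U\triangleq Pu$. A vertical increment of $U$ over a distance at most $2r$ is bounded by $Cr^\alpha$, and its $C^\alpha_x$ norm is bounded by $C$. A product of two such increments therefore has $C^\alpha_x$ norm at most $Cr^\alpha$. By \eqref{cum}, the horizontal part of $\Pi_2$ is an average of such products integrated against $\nabla_xP(Qu)$. By \eqref{LP}, it is at most $Cr^\alpha\ell^{2\alpha-1}$.

For the vertical part we use \eqref{cum} together with
\begin{gather*}
Pw(z-s)-Pw(z-s')=\int_{s'}^s\mathrm{div}_xPu(z-s'')\,ds'',\\
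\partial_z\bar u(z)=\int\kappa_r'(s)\big(U(z-s)-U(z)\big)\,ds .
\end{gather*}
The first integral is over an interval of length at most $2r$, and $\|\kappa_r'\|_{L^1}\le C/r$. So this part is also a superposition, with bounded total weight, of products of two vertical increments of $U$ integrated against a vertical translate of $\mathrm{div}_xPu$. By \eqref{LP} it obeys the same bound. Altogether,
\[
\|\Pi\|_{L^1(0,T)}\le C\big(\ell^{3\alpha-1}+\ell^\alpha r^{\alpha-1}+r^\alpha\ell^{2\alpha-1}\big).
\]
Take $\ell=r^\gamma$. Since $\alpha>\frac13$, all three terms tend to zero as $r\to0$ provided that
\[
\frac{1-\alpha}\alpha<\gamma<\frac\alpha{1-2\alpha}.
\]
Such a $\gamma$ exists exactly when $\alpha^2-3\alpha+1<0$, and this holds because $\alpha>\frac{3-\sqrt5}2$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{LG}}
(1) The product estimate follows from the Leibniz rule and
\[
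\sum_{k=0}^l\binom lk\,k!^2(l-k)!^2=l!^2\sum_{k=0}^l\binom lk^{-1}\le3\,l!^2 .
\]
The derivative estimates follow from $(l+1)^2\le4^l$.

(2) By (1), $3\|\cdot\|_L$ is submultiplicative. Expand $(1+f)^r$ in its binomial series.

(3) Let $E\triangleq e^{\mathrm iN\Phi}$, and suppose that the claimed bound holds for all derivatives of order at most $l$. Apply the Leibniz rule, as in (1), to $E_x=\mathrm iN\Phi_xE$ and $E_z=\mathrm iN\Phi_zE$. One further derivative costs at most $3BNS\le LS$ in the first case and $3BN\le L$ in the second. The claim follows by induction on $l$.

(4) Let $F_l(t)$ be the maximum of $\|\partial^\gamma f(t)\|_{L^\infty}/(L^{|\gamma|}|\gamma|!^2)$ over $|\gamma|\le l$. We have
\[
\sum_{k=1}^l\binom lk(k-1)!^2(l-k+1)!^2=l!^2\sum_{k=1}^l\frac{l-k+1}k\binom l{k-1}^{-1}\le3l\cdot l!^2 .
\]
Hence, for $|\gamma|=l$, the commutator $[\partial^\gamma,v\cdot\nabla]f$ is bounded by $CBl\,L^ll!^2F_l$. As in (1), $\partial^\gamma(\mathcal Af)$ is bounded by $CBL^ll!^2F_l$. Integrating the differentiated equation along trajectories gives
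\[
F_l(t)\le\|f(t_0)\|_L+|I|\,\|g\|_L+CB(l+1)\Big|\int_{t_0}^tF_l(s)\,ds\Big| .
\]
By Gronwall's inequality, $F_l\le e^{CB(l+1)}\big(\|f(t_0)\|_L+|I|\,\|g\|_L\big)$ for every $l$, which is the claim. \qed

\end{document}
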